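\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ilN}{\Delta_\infty^N}
\newcommand{\plN}{\Delta_p^N}
\newcommand{\ue}{u^{\epsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cube}{\mathcal{C}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}

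\begin{document}

\title[Second order regularity for the general $p$-parabolic equation]
{Second order regularity for the general parabolic $p$-Laplace equation: the sharp planar range and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove second order Sobolev estimates for viscosity solutions to
$$u_t-|Du|^\gamma\big(\Delta u+(p-2)\ilN u\big)=0.$$
In the plane we show that $D^2u\in L^2_\loc$ for all $1<p<\infty$ and $-1<\gamma<1$, which is sharp. In every dimension we estimate $D(|Du|^{\frac{p-2+s}{2}}Du)$ in the whole range that was known for smooth solutions without critical points. This answers a question of Feng, Parviainen and Sarsa. In three dimensions we go beyond that range: if $\gamma\ge0$, then $D(|Du|^\gamma Du)\in L^2_\loc$ for every $1<p<\infty$. In particular, solutions to the normalized $p$-parabolic equation in three dimensions have locally square integrable second derivatives for all $p$.
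\end{abstract}

\maketitle
\tableofcontents

%--------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------
Square integrability of the second derivatives for evolutions of $p$-Laplace type is the subject of work by H{\o}eg and Lindqvist \cite{HL}, Dong, Peng, Zhang and Zhou \cite{DPZZ}, and Feng, Parviainen and Sarsa \cite{FPS22,FPS23,FPS25}. We study this question for the equation
\begin{equation}\label{eq:main}
u_t-|Du|^\gamma\plN u=0,\qquad \plN u:=\Delta u+(p-2)\ilN u,
\end{equation}
where $1<p<\infty$, $-1<\gamma<\infty$ and $\ilN u:=|Du|^{-2}\la D^2uDu,Du\ra$. The choice $\gamma=p-2$ gives the standard $p$-parabolic equation, and $\gamma=0$ gives the normalized one.

For smooth solutions with $Du\neq0$, an $L^2$-estimate for $D(|Du|^{\frac{p-2+s}{2}}Du)$ was derived in \cite[Proposition 5.1]{FPS23} under the condition
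\begin{equation}\label{eq:range}
s>\max\Big\{-1-\frac{p-1}{n-1},\ \gamma+1-p\Big\}.
\end{equation}
Much less was proved for viscosity solutions. The main theorem of \cite{FPS23} gives $D^2u\in L^2_\loc$ when $n=2$ and either $p\le5$ and $|\gamma|<1$, or $-1<\gamma<\sqrt2-\frac12$. In \cite{FPS25} the bound $p\le5$ was raised to $p\le40$, and a part of the range \eqref{eq:range} was covered for general $s$, again in the plane. Both papers leave open whether \eqref{eq:range} suffices for viscosity solutions.

We show that it does, in every dimension. We also show that in three dimensions the first bound in \eqref{eq:range}, which for $D^2u$ is the Cordes type condition $p<5$, can be dropped for the normalized equation. For the Hessian our results read as follows.

\begin{theorem}\label{thm:hessian}
Let $u\colon\Omega_T\to\R$ be a viscosity solution to \eqref{eq:main}. Then $D^2u\in L^2_\loc(\Omega_T)$ in each of the following cases:
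\begin{itemize}
\item[(i)] $n=2$, $1<p<\infty$ and $-1<\gamma<1$;
\item[(ii)] $n\ge3$, $1<p<3+\frac{2}{n-2}$ and $-1<\gamma<1$;
\item[(iii)] $n=3$, $1<p<\infty$ and $\gamma=0$.
\end{itemize}
In cases \textup{(i)} and \textup{(ii)}, for concentric cylinders $Q_r\subset Q_{2r}\Subset\Omega_T$,
$$
\int_{Q_r}|D^2u|^2\,dxdt\le\frac{C(n,p,\gamma)}{r^2}\int_{Q_{2r}}\big(|Du|^2+|Du|^{2-\gamma}\big)\,dxdt.
$$
\end{theorem}

Cases (i) and (ii) are the case $s=2-p$ of the next theorem.

\begin{theorem}\label{thm:full}
Let $n\ge2$, $1<p<\infty$ and $-1<\gamma<\infty$, and let $s$ satisfy \eqref{eq:range}. If $u\colon\Omega_T\to\R$ is a viscosity solution to \eqref{eq:main}, then $D(|Du|^{\frac{p-2+s}{2}}Du)\in L^2_\loc(\Omega_T)$, and for concentric cylinders $Q_r\subset Q_{2r}\Subset\Omega_T$,
$$
\int_{Q_r}\big|D(|Du|^{\frac{p-2+s}{2}}Du)\big|^2dxdt\le\frac{C(n,p,\gamma,s)}{r^2}\int_{Q_{2r}}\big(|Du|^{p+s}+|Du|^{p+s-\gamma}\big)\,dxdt.
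$$
\end{theorem}

For a suitable constant $c$, the function $ct+|x_1|^{\frac{2+\gamma}{1+\gamma}}$ is a viscosity solution for which the conclusion fails when $s\le\gamma+1-p$, see \cite[Example 5.1]{FPS23}. Hence Theorem \ref{thm:full} is sharp whenever $(n-2)(p-1)\le(n-1)(1+\gamma)$. In particular it is always sharp in the plane, and so is Theorem \ref{thm:hessian}(i).

Case (iii) is the case $\gamma=0$ of the following result. It concerns $s=2\gamma+2-p$, which violates \eqref{eq:range} as soon as $p\ge5+4\gamma$.

\begin{theorem}\label{thm:3d}
Let $n=3$, $1<p<\infty$ and $\gamma\ge0$. If $u\colon\Omega_T\to\R$ is a viscosity solution to \eqref{eq:main}, then $D(|Du|^\gamma Du)\in L^2_\loc(\Omega_T)$. If moreover $p\ge2+\gamma$ and $Q_{2r}=Q_{2r}(x_0,t_0)\Subset\Omega_T$, then
$$
\sup_{t_0-r^2<t\le t_0}\int_{B_r(x_0)}\big|D(|Du|^\gamma Du)(x,t)\big|^2dx
\le C\Big(r\|Du\|_{L^\infty(Q_{2r})}^{2+2\gamma}+r^3\|u_t\|^2_{L^\infty(Q_{2r})}\Big),
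$$
where $C=C(p,\gamma)$.
\end{theorem}

The right hand side is finite by recent results of Lee, Lian, Yun and Zhang \cite{LLYZ} for $\gamma>0$ and of Lee and Yun \cite{LY} for $\gamma=0$. Those results do not cover the singular case $\gamma<0$, where the proof of Theorem \ref{thm:full} gives new information on $u_t$.

\begin{corollary}[Time derivative]\label{cor:time}
Let $u\colon\Omega_T\to\R$ be a viscosity solution to \eqref{eq:main}. If $(n-2)(p-1)<2(n-1)(1+\gamma)$, then $u_t\in L^2_\loc(\Omega_T)$. In the plane this holds for all $1<p<\infty$ and $-1<\gamma<\infty$.
\end{corollary}

For $\gamma<0$ the planar case was known when $p<9\gamma+10$ \cite{FPS25}.

We now describe the other related results. The gradient of a viscosity solution to \eqref{eq:main} is H\"older continuous by Imbert, Jin and Silvestre \cite{IJS}. For $n\ge3$, the earlier second order estimates for viscosity solutions concern the two special equations. If $\gamma=p-2$, Theorem \ref{thm:full} is the main result of \cite{FPS22}. If $\gamma=0$, the Hessian was estimated for $\frac65<p<\frac{14}{5}$ in \cite{HL}, and for $1<p<3+\frac{2}{n-2}$, with some higher integrability, in \cite{DPZZ}.

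The same bound on $p$ appears for $p$-harmonic functions in Manfredi and Weitsman \cite{MW}. The corresponding range $s>-1-\frac{p-1}{n-1}$ is due to \cite{DPZZ} and Sarsa \cite{Sa}. Kim \cite{Kim} has recently enlarged these elliptic ranges by a small amount in every dimension $n\ge3$; for $n\ge4$ our theorems do not contain that result. Kim also reports that an unrefereed manuscript of Jin states a weighted Hessian estimate for $p$-harmonic functions in $\R^3$, based on the curvature of level surfaces. Assuming that estimate, Kim obtains $W^{2,2+\delta}_\loc$-regularity in $\R^3$ for all $p>2$. We know Jin's manuscript only through \cite{Kim} and do not use it, but we claim no priority for the stationary case of Theorem \ref{thm:hessian}(iii). The time dependent case has a further difficulty, since the level surfaces of $u(\cdot,t)$ may have closed components.

Our proof of Theorem \ref{thm:full} is built on the method of \cite{FPS23}, from which we take the two divergence structures and the reduction to a $2\times2$ matrix. Weights that are general functions of the gradient are familiar in the elliptic theory, see for example \cite{CM}. The new point is how the weights are chosen. In the proof of Theorem \ref{thm:3d} we control a Bochner type term by the Euler characteristic of level surfaces. This idea was used for harmonic maps by Stern \cite{St}; see also \cite{HMT} for $p$-harmonic functions. Computing curvature by averaging the indices of height functions is classical, see \cite{Ba}, and our estimate for closed components is in the spirit of Talenti \cite{Ta}.

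Section \ref{sec:prelim} collects the notation and the results that we quote, and Section \ref{sec:plan} outlines the proofs. The key identity is derived in Section \ref{sec:div}. Theorem \ref{thm:full} and Corollary \ref{cor:time} are proved in Section \ref{sec:full}, and Theorems \ref{thm:3d} and \ref{thm:hessian} in Section \ref{sec:3d}. The appendix contains the proof of an algebraic lemma.

%--------------------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%--------------------------------------------------------------------
Throughout, $\Omega\subset\R^n$ is a domain, $\Omega_T:=\Omega\times(0,T)$ and $Q_r=Q_r(x_0,t_0):=B_r(x_0)\times(t_0-r^2,t_0]$. The symbols $D$ and $\diverg$ refer to the space variables, and matrices carry the Frobenius norm. The field $|Du|^aDu$, $a>-1$, is zero where $Du=0$.

Viscosity solutions are understood in the sense of Ohnuma and Sato \cite{OS}, as in \cite[Section 2]{FPS23}. For $\gamma\ge0$ this agrees with the usual definition by semicontinuous envelopes \cite[Proposition 2.2.8]{Gi}. We use the definition only through the next two results.

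The first concerns the regularized equation
\begin{equation}\label{eq:reg}
\ue_t=(|D\ue|^2+\epsilon)^{\gamma/2}\Big(\Delta\ue+(p-2)\frac{\la D^2\ue D\ue,D\ue\ra}{|D\ue|^2+\epsilon}\Big).
\end{equation}
It follows from the uniform estimates of \cite{IJS} together with stability and uniqueness, see \cite[Section 6.2]{FPS23}.

\begin{lemma}[Approximation]\label{lem:approx}
Let $u$ be a viscosity solution to \eqref{eq:main} and let $Q_{2r}\Subset\Omega_T$. Along a sequence $\epsilon\to0$, there are smooth solutions $\ue$ to \eqref{eq:reg} in a fixed neighborhood of $\overline{Q}_{2r}$ such that $D\ue$ is bounded in a H\"older space, and $\ue\to u$ and $D\ue\to Du$ uniformly.
\end{lemma}

Near a point where $Du\ne0$, the equations \eqref{eq:reg} are thus uniformly parabolic with uniformly H\"older continuous coefficients. By the interior Schauder estimates and differentiation of \eqref{eq:reg}, all derivatives of $\ue$ are uniformly bounded there. Hence $u$ is a smooth classical solution in the open set $\{Du\ne0\}$.

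The second result is needed only for Theorem \ref{thm:3d} and Theorem \ref{thm:hessian}(iii).

\begin{theorem}[\cite{LLYZ} for $\gamma>0$, {\cite[Theorem 1.1]{LY}} for $\gamma=0$]\label{thm:LY}
If $1<p<\infty$ and $\gamma\ge0$, then every viscosity solution to \eqref{eq:main} satisfies $u_t\in L^\infty_\loc(\Omega_T)$.
\end{theorem}

At a point where a function $u$ is twice differentiable, write $Du=v\nu$ with $v:=|Du|$ and $|\nu|=1$. If $v=0$, any unit vector $\nu$ may be used. Let $\sH$ be the restriction of the quadratic form $D^2u$ to $\nu^\perp$, let $\sH_0$ be the trace free part of $\sH$, and set
$$
\sN:=\la D^2u\,\nu,\nu\ra,\quad \sW:=D^2u\,\nu-\sN\nu,\quad \sT:=\tr\sH,\quad \sE:=|\sW|^2-\sT\sN.
$$
In \cite{FPS23} the first three quantities are called $\ilN u$, $D_T|Du|$ and $\Delta_Tu$. We have $\Delta u=\sT+\sN$ and
\begin{equation}\label{eq:split}
|D^2u|^2=|\sH|^2+2|\sW|^2+\sN^2,\qquad |\sH|^2=|\sH_0|^2+\frac{\sT^2}{n-1}.
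\end{equation}
Dropping $|\sH_0|^2$ gives the fundamental inequality of \cite{Sa}.

Finally, we recall the Poincar\'e--Hopf formula. Let $\Sigma\subset\R^3$ be a compact connected oriented $C^1$ surface whose boundary is piecewise $C^1$ or empty. Let $Y$ be a continuous tangent field with finitely many zeros, none of them on $\partial\Sigma$. Then
\begin{equation}\label{eq:PH}
\sum_{Y(x)=0}\operatorname{ind}_xY=\chi(\Sigma)+\frac{\Theta}{2\pi},
\end{equation}
where $\Theta$ is the total increment along $\partial\Sigma$ of the angle from the tangent of $\partial\Sigma$ to $Y$. Each corner contributes to $\Theta$ a jump of size at most $\pi$. Moreover $\chi(\Sigma)\le2$, and $\chi(\Sigma)\le1$ if $\partial\Sigma\neq\emptyset$.

%--------------------------------------------------------------------
\section{Plan of proof}\label{sec:plan}
%--------------------------------------------------------------------
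\subsection{Slowly varying weights}
Put $\beta:=p-2+s$ and $\mu:=\frac{n-2}{n-1}$. Then \eqref{eq:range} is equivalent to
\begin{equation}\label{eq:beta}
\beta>\beta_*:=\max\{\mu(p-1)-2,\ \gamma-1\}.
\end{equation}
Note that $\beta_*>-2$. With $V:=(|D\ue|^2+\epsilon)^{1/2}$, we want to bound $V^\beta|D^2\ue|^2$ by terms in divergence form. There are two such terms, with weights $f(V)$ and $g(V)$. When $\epsilon=0$ one can take $f=V^\beta$ and $g=wV^\beta$ for a suitable constant $w$. When $\epsilon>0$, this choice may fail in the region where $V$ is comparable to $\sqrt\epsilon$.

In that region we use $f=g=\text{const}\cdot V^{\beta_1}$ with a large exponent $\beta_1$, which always works. Once $V/\sqrt\epsilon$ is so large that the regularization is negligible, we lower the exponent from $\beta_1$ to $\beta$ and adjust the ratio $g/f$ accordingly. If this is done slowly in the variable $\log V$, the quadratic form stays positive. The transition takes place in a bounded range of $V/\sqrt\epsilon$, so $f$ and $g$ are comparable to $V^\beta$ uniformly in $\epsilon$.

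\subsection{Level surfaces in three dimensions}
Consider $\gamma=0$ and a fixed time. Since $\plN u=u_t$ is bounded, the quantity $\sE=|\sW|^2+(p-1)\sN^2-\sN\plN u$ is nonnegative up to a bounded error. An upper bound for its integral turns out to control the whole Hessian.

Up to a divergence, $\sE$ is an average of Jacobians. Their integrals count, with signs, the critical points of height functions on the level surfaces of the tilted functions $u-\la\xi,x\ra$. By \eqref{eq:PH}, this count is at most twice the number of closed components, plus a boundary term. The number of closed components is then estimated by computing the flux of $|Du|^{p-2}Du$ through each of them.

%--------------------------------------------------------------------
\section{Divergence structures with general weights and the key identity}\label{sec:div}
%--------------------------------------------------------------------
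In this section $u$ is smooth and $\epsilon\ge0$. If $\epsilon=0$, we assume that $Du\ne0$. We write
$$
V:=(v^2+\epsilon)^{1/2},\qquad \theta:=v^2/V^2\in[0,1],\qquad X:=D^2uDu-\Delta uDu.
$$
The weights $f$ and $g$ are $C^1$ functions evaluated at $V$. For power weights, the next two lemmas are \cite[Lemmas 4.2 and 4.3]{FPS23}.

\begin{lemma}[First divergence structure]\label{lem:div1}
We have
$$\diverg(fX)=f\,(|\sH|^2-\sT^2)+(2f+\theta Vf')\,\sE.$$
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $\diverg X=|D^2u|^2-(\Delta u)^2=|\sH|^2-\sT^2+2\sE$. Since $X=v(\sW-\sT\nu)$ and $DV=\frac vV(\sW+\sN\nu)$, we also have $\la X,DV\ra=\theta V\sE$.
\end{proof}

\begin{lemma}[Second divergence structure]\label{lem:div2}
If $\Gamma'(V)=g(V)V^{1-\gamma}$, then
$$
\diverg(u_t\,gV^{-\gamma}Du)-\Gamma(V)_t=V^{-\gamma}u_t\big(g\,(\sT+\sN)+\theta(Vg'-\gamma g)\sN\big).
$$
\end{lemma}

\begin{proof}
Since $\Gamma(V)_t=gV^{-\gamma}\la Du,Du_t\ra$, the left hand side equals $u_t\diverg(gV^{-\gamma}Du)$. Now use $\la DV,Du\ra=\theta V\sN$.
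\end{proof}

Suppose that $u=\ue$ solves \eqref{eq:reg}, that is, $V^{-\gamma}u_t=\sT+P_\theta\sN$ with $P_\theta:=1+(p-2)\theta$. For positive weights we define
\begin{equation}\label{eq:S}
S:=\diverg\big(fX+u_t\,gV^{-\gamma}Du\big)-\Gamma(V)_t
\end{equation}
and
$$
a:=\frac{Vf'}{f},\qquad b:=\frac{Vg'}{g},\qquad w:=\frac gf,\qquad G_\theta:=1+(b-\gamma)\theta.
$$
Adding the two lemmas and using $|\sH|^2-\sT^2=|\sH_0|^2-\mu\sT^2$, we obtain the key identity
\begin{equation}\label{eq:key}
S=f\Big\{|\sH_0|^2+(2+\theta a)|\sW|^2+\la\bar x,M(\theta,a,b,w)\bar x\ra\Big\},
\end{equation}
where $\bar x=(\sT,\sN)$ and
$$
M(\theta,a,b,w):=\begin{bmatrix}
w-\mu&\frac12\big(w(P_\theta+G_\theta)-2-\theta a\big)\\[2pt]
\frac12\big(w(P_\theta+G_\theta)-2-\theta a\big)&wP_\theta G_\theta
\end{bmatrix}.
$$

The following properties of this matrix are proved in the appendix. Part (a) is essentially \cite[Lemma B.1]{FPS23}.

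\begin{lemma}\label{lem:matrix}
Let $n\ge2$, $1<p<\infty$ and $-1<\gamma<\infty$.
\begin{itemize}
\item[(a)] For each $a>\beta_*$, the set $I(a)$ of those $w$ for which $M(1,a,a,w)$ is positive definite is a nonempty open subinterval of $(\mu,\infty)$.
\item[(b)] If $a$ is large enough, then $M(\theta,a,a,1)$ is positive definite for all $\theta\in[0,1]$.
\end{itemize}
\end{lemma}

%--------------------------------------------------------------------
\section{The full range for viscosity solutions}\label{sec:full}
%--------------------------------------------------------------------
\subsection{Regularization}
Our aim is the following estimate, which is uniform in $\epsilon$.

\begin{proposition}\label{prop:reg}
Let $\beta>\beta_*$ and $\epsilon>0$, and let $\ue$ be a smooth solution to \eqref{eq:reg} in a neighborhood of $\overline Q_{2r}$. Then
$$
\int_{Q_r}V^\beta|D^2\ue|^2\,dxdt\le\frac{C(n,p,\gamma,\beta)}{r^2}\int_{Q_{2r}}\big(V^{\beta+2}+V^{\beta+2-\gamma}\big)\,dxdt.
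$$
\end{proposition}

We first construct the weights.

\begin{lemma}\label{lem:weights}
Let $\beta>\beta_*$. There are constants $c,C>0$, depending only on $n,p,\gamma$ and $\beta$, with the following property. For every $\epsilon>0$ there are smooth $f,g\colon[\sqrt\epsilon,\infty)\to(0,\infty)$ such that $f(V)+g(V)\le CV^\beta$ and
$$S\ge cV^\beta|D^2\ue|^2$$
for every smooth solution $\ue$ to \eqref{eq:reg}.
\end{lemma}

\begin{proof}
Fix $\beta_1>\beta$ so large that Lemma \ref{lem:matrix}(b) holds for $a=\beta_1$. In particular, $1\in I(\beta_1)$. A number in $I(a_0)$ also lies in $I(a)$ for all $a$ near $a_0$, and each $I(a)$ is convex. A partition of unity therefore gives a smooth function $\hat w\colon[\beta,\beta_1]\to(0,\infty)$ with
$$\hat w(a)\in I(a)\quad\text{for all }a,\qquad \hat w(\beta_1)=1.$$
By compactness, $M$ is uniformly positive definite in a neighborhood of the set
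$$\mathcal K:=\{(1,a,a,\hat w(a)):\beta\le a\le\beta_1\}.$$

Fix a smooth function $\alpha\colon\R\to[\beta,\beta_1]$ with $\alpha=\beta_1$ on $(-\infty,1]$ and $\alpha=\beta$ on $[2,\infty)$. For $\eta>0$ to be chosen, put $\tau:=\eta\log(V/\sqrt\epsilon)\ge0$ and
$$
f(V):=V^\beta\exp\Big(-\frac1\eta\int_\tau^\infty(\alpha(\tau')-\beta)\,d\tau'\Big),\qquad g(V):=\hat w(\alpha(\tau))f(V).
$$
Then
\begin{equation}\label{eq:comparable}
e^{-2(\beta_1-\beta)/\eta}\,V^\beta\le f\le V^\beta,\qquad g\le CV^\beta,
\end{equation}
and the parameters in \eqref{eq:key} are
$$
\theta=1-e^{-2\tau/\eta},\quad a=\alpha(\tau),\quad b=a+\eta\,\frac{d}{d\tau}\log\hat w(\alpha(\tau)),\quad w=\hat w(a).
$$

If $\tau\le1$, the matrix in \eqref{eq:key} is $M(\theta,\beta_1,\beta_1,1)$, which is positive definite uniformly in $\theta\in[0,1]$. If $\tau\ge1$, the distance from $(\theta,a,b,w)$ to $\mathcal K$ is at most $e^{-2/\eta}+C\eta$, with $C$ independent of $\eta$ and $\epsilon$. We may thus fix $\eta=\eta(n,p,\gamma,\beta)$ so that the matrix is uniformly positive definite for all $\tau\ge0$.

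Finally, $2+\theta a\ge\min\{2,2+\beta\}>0$. Hence \eqref{eq:key} and \eqref{eq:split} give $S\ge cf|D^2\ue|^2$, and the claim follows from \eqref{eq:comparable}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Take $f$ and $g$ from Lemma \ref{lem:weights} and normalize $\Gamma(\sqrt\epsilon)=0$. Since $\beta+2-\gamma>1$, we have $0\le\Gamma(V)\le CV^{\beta+2-\gamma}$. By \eqref{eq:reg}, $V^{-\gamma}|\ue_t|\le C|D^2\ue|$. The vector field in \eqref{eq:S} is therefore bounded by $CV^{\beta+1}|D^2\ue|$.

Let $0\le\phi\le1$ be a smooth function that equals one in $Q_r$, vanishes near the parabolic boundary of $Q_{2r}$, and satisfies $|D\phi|^2+|\phi_t|\le Cr^{-2}$. Multiply $cV^\beta|D^2\ue|^2\le S$ by $\phi^2$ and integrate by parts. The term at the final time is $-\int\Gamma(V)\phi^2dx\le0$, so
\begin{align*}
c\int_{Q_{2r}}V^\beta|D^2\ue|^2\phi^2\,dxdt
&\le C\int_{Q_{2r}}V^{\beta+1}|D^2\ue|\,\phi|D\phi|\,dxdt\\
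&\quad+C\int_{Q_{2r}}V^{\beta+2-\gamma}|\phi_t|\,dxdt.
\end{align*}
Young's inequality finishes the proof.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $\beta=p-2+s$, so that \eqref{eq:beta} holds, and take $\ue$ from Lemma \ref{lem:approx}. Since $\beta>-2$, the fields $V^{\beta/2}D\ue$ converge uniformly to $|Du|^{\beta/2}Du$. They satisfy
$$|D(V^{\beta/2}D\ue)|^2\le CV^\beta|D^2\ue|^2.$$
The exponents $\beta+2=p+s$ and $\beta+2-\gamma$ are positive, so the right hand side in Proposition \ref{prop:reg} converges to the one in the theorem. We conclude by weak compactness in $L^2(Q_r)$ and lower semicontinuity of the norm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
The assumption says that $2\gamma>\mu(p-1)-2$, and $2\gamma>\gamma-1$ always holds. Thus Proposition \ref{prop:reg} applies with $\beta=2\gamma$. Since $|\ue_t|^2\le CV^{2\gamma}|D^2\ue|^2$, the functions $\ue_t$ are bounded in $L^2(Q_r)$. They converge to $u_t$ in the sense of distributions, and so $u_t\in L^2(Q_r)$.
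\end{proof}

%--------------------------------------------------------------------
\section{The three-dimensional case}\label{sec:3d}
%--------------------------------------------------------------------
From now on $n=3$. Theorem \ref{thm:3d} will follow by applying the next estimate on time slices.

\begin{proposition}\label{prop:elliptic}
Let $0\le\sigma\le p-2$ and $K,L>0$. Suppose that $u\in C^1(B_{2r})$ is smooth in $\{Du\ne0\}$, that $|Du|^{p-2}Du\in W^{1,2}(B_{2r})$, and that
$$|Du|\le L\quad\text{and}\quad|Du|^\sigma|\plN u|\le K\qquad\text{in }\{Du\ne0\}.$$
Then $|Du|^\sigma Du\in W^{1,2}(B_r)$ and
$$
\int_{B_r}\big|D(|Du|^\sigma Du)\big|^2dx\le C(p,\sigma)\big(rL^{2+2\sigma}+r^3K^2\big).
$$
\end{proposition}

The proof is given after three lemmas, in which $u$ is as in the proposition. By translation and the scaling $u(rx)/r$, we may assume that $r=1$ and that the ball is centered at the origin. Constants depend only on $p$ and $\sigma$ unless indicated. All expressions containing $D^2u$ are defined to be zero on $\{Du=0\}$.

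Write $A(q):=|q|^{p-2}q$ and $m:=p-2-\sigma\ge0$. The weak derivative of $A(Du)$ vanishes a.e.\ on $\{Du=0\}$. Elsewhere $|D(A(Du))|\ge v^{p-2}|D^2u|$ and $\diverg A(Du)=v^{p-2}\plN u$. Thus
\begin{equation}\label{eq:apriori}
\int_{B_2}v^{2p-4}|D^2u|^2dx<\infty\qquad\text{and}\qquad|\diverg A(Du)|\le Kv^m\quad\text{a.e.}
\end{equation}
For $j\ge1$ we use the truncated weight
$$k(\lambda):=\min\{\lambda^{2\sigma},\,j\lambda^{2p-4}\},\qquad\lambda>0.$$
No constant will depend on $j$. The function $k$ is nondecreasing, $k(v)|D^2u|^2$ is integrable by \eqref{eq:apriori}, and
\begin{equation}\label{eq:doubling}
k(\tau\lambda)\ge\tau^{2p-4}k(\lambda)\qquad\text{for }0<\tau\le1.
\end{equation}

\subsection{Closed level surfaces}

\begin{lemma}\label{lem:closed}
Let $\xi\in\R^3$ with $\lambda:=|\xi|>0$, and put $z(x):=u(x)-\la\xi,x\ra$. Let $\Sigma\subset B_2$ be a compact connected $C^1$ surface without boundary on which $z$ is constant and $Dz\ne0$. Then
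$$\lambda^{2\sigma}\le CK^2\int_{\Sigma\cap\{3v>\lambda\}}|Du-\xi|^{-2}\,dS.$$
\end{lemma}

\begin{proof}
Let $\ell$ be the value of $z$ on $\Sigma$, let $U\Subset B_2$ be the domain enclosed by $\Sigma$, and let $R^2$ be the area of $\Sigma$. By the isoperimetric inequality, $|U|\le CR^3$. Put $y:=|Dz|$. Since $p\ge2$ and $v\le\lambda+y$,
\begin{equation}\label{eq:mono}
\la A(Du)-A(\xi),Dz\ra\ge c(\lambda+y)^{p-2}y^2,\qquad|\diverg A(Du)|\le K(\lambda+y)^m.
\end{equation}
Let $\psi(y):=y(\lambda+y)^\sigma$ and define $y_0>0$ by $\psi(y_0)=KR$. Note that $\psi(y)/y$ is nondecreasing.

\emph{Step 1: an estimate in $U$.} Integrate $(z-\ell)\diverg(A(Du)-A(\xi))$ by parts in $U$. We use \eqref{eq:mono}, H\"older's inequality, and Poincar\'e's inequality
$$\|z-\ell\|_{L^d(U)}\le C|U|^{1/3}\|y\|_{L^d(U)}\qquad\text{for }d=1\text{ and }d=m+1.$$
This gives
\begin{align*}
\int_U(\lambda+y)^my\,\psi(y)\,dx&\le CK\int_U(\lambda^m+y^m)|z-\ell|\,dx\\
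&\le C_1\psi(y_0)\int_U(\lambda+y)^my\,dx,
\end{align*}
where we may take $C_1\ge1$. On the set $\{y>2C_1y_0\}$ we have $\psi(y)\ge2C_1\psi(y_0)$, so this set carries at most half of the last integral. Therefore $\int_U(\lambda+y)^my\,dx\le C(\lambda+y_0)^my_0|U|$. Treating the sets $\{y\le y_0\}$ and $\{y>y_0\}$ separately, we deduce
\begin{equation}\label{eq:inside}
\int_U(\lambda+y)^m\,dx\le C(\lambda+y_0)^mR^3.
\end{equation}

\emph{Step 2: the flux through $\Sigma$.} The outer normal of $U$ is $\pm Dz/y$, with a fixed sign because $\Sigma$ is connected. The field $A(Du)-A(\xi)$ is continuous and has bounded divergence, so the divergence theorem applies to it by mollification. By \eqref{eq:mono} and \eqref{eq:inside},
$$
\int_\Sigma(\lambda+y)^{p-2}y\,dS\le CK(\lambda+y_0)^mR^3=C(\lambda+y_0)^{p-2}y_0R^2.
$$
By Chebyshev's inequality there is $C_2\ge1$ such that $y\le C_2y_0$ on $\Sigma$, outside a set of area at most $R^2/10$.

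\emph{Step 3: the part where $Du$ is small.} On $\Sigma':=\Sigma\cap\{3v\le\lambda\}$ we have $\la Dz,\xi\ra\le-\frac23\lambda^2$ and $y\le\frac43\lambda$, and hence $\la Dz/y,\xi/\lambda\ra\le-\frac12$. Since the normal of a closed surface has integral zero, $\frac12|\Sigma'|\le R^2-|\Sigma'|$. That is, $|\Sigma'|\le\frac23R^2$.

By Steps 2 and 3, the set $\Sigma\cap\{3v>\lambda\}\cap\{y\le C_2y_0\}$ has area at least $R^2/5$. On this set $\lambda^\sigma y\le\psi(C_2y_0)\le CKR$, so that $\lambda^{2\sigma}R^{-2}\le CK^2y^{-2}$. Integrating over it proves the lemma.
\end{proof}

\subsection{Counting critical points}
For $e\in\Sp$, let $\pi_e$ be the orthogonal projection onto $e^\perp$, and let $\sH_e$ be the restriction of the quadratic form $D^2u$ to $e^\perp$. Define
$$
J_e:=\frac{k(|\pi_eDu|)}{|\pi_eDu|}\,|\la Du,e\ra|\,\det\sH_e,\qquad
\Lambda_e:=\int_{\Sp\cap e^\perp}\int_0^{3v}\frac{d\lambda\,d\omega}{|Du-\lambda\omega|},
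$$
where $J_e:=0$ if $\pi_eDu=0$, and $d\omega$ is arc length. Let $e_1,e_2,e_3$ be the standard basis, and let $\cube_\rho:=(-\rho,\rho)^3$. For $\rho\le\frac{11}{10}$ we have $\cube_\rho\Subset B_2$.

\begin{lemma}\label{lem:count}
Let $0<\kappa<1$, and let $\cube=\cube_\rho$ with $1\le\rho\le\frac{11}{10}$. Suppose that $|\la e,e_i\ra|\ge\kappa$ for $i=1,2,3$ and that $J_e\in L^1(B_2)$. Then
$$
\int_\cube J_e\,dx\le CK^2\int_\cube\Lambda_e\,dx+C_\kappa\int_{\partial\cube}v\,k(v)|D^2u|\,dS+CL^{2+2\sigma}.
$$
\end{lemma}

\begin{proof}
We may assume that the right hand side is finite. We write $\xi\in e^\perp\setminus\{0\}$ as $\xi=\lambda\omega$ with $\lambda>0$ and $|\omega|=1$, and we put $z:=u-\la\xi,x\ra$.

\emph{Step 1: the area formula.} The continuous map
$$\Phi(x):=\big(\pi_eDu,\ u-\la\pi_eDu,x\ra\big)\in e^\perp\times\R$$
is smooth in $O:=\{\pi_eDu\ne0\}$. The differential of its last component is $\la Du,e\ra\la e,dx\ra-\la x,d(\pi_eDu)\ra$. Hence $|\det D\Phi|=|\la Du,e\ra||\det\sH_e|$. The area formula and polar coordinates in $e^\perp$ give
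\begin{equation}\label{eq:area}
\int_\cube J_e\,dx=\iiint k(\lambda)\,\iota(\lambda\omega,\ell)\,d\ell\,d\lambda\,d\omega,\qquad
\iota(\xi,\ell):=\sum_{\substack{x\in\cube\\ \Phi(x)=(\xi,\ell)}}\sgn\det\sH_e(x).
\end{equation}
Here and below, triple integrals are over $\ell\in\R$, $0<\lambda\le L$ and $\omega\in\Sp\cap e^\perp$.

\emph{Step 2: marked points.} Call a point of $\{z=\ell\}\cap\partial\cube$ \emph{marked} if it lies on an edge, or if it lies on a face orthogonal to $e_i$ and
\begin{equation}\label{eq:marked}
\la Dz,\omega\ra=0\qquad\text{or}\qquad\la Dz,\pi_{e_i}\omega\ra=0.
\end{equation}
Let $\mathfrak m(\xi,\ell)$ be the number of marked points. We claim that
\begin{equation}\label{eq:markedbound}
\iiint k(\lambda)\,\mathfrak m(\lambda\omega,\ell)\,d\ell\,d\lambda\,d\omega\le C_\kappa\int_{\partial\cube}v\,k(v)|D^2u|\,dS+CL^{2+2\sigma}.
\end{equation}

The number of marked points on an edge, integrated in $\ell$, is the total variation of $z$ on that edge. This is at most $CL$, and $\int_0^Lk\,d\lambda\le L^{1+2\sigma}$. So the edges contribute the last term.

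Now fix $\omega$ and a face orthogonal to $e_i$. Since $\omega\perp e$,
$$|\pi_{e_i}\omega|^2=1-\la\omega,e_i\ra^2\ge\la e,e_i\ra^2\ge\kappa^2.$$
Each condition in \eqref{eq:marked} has the form $\lambda=\la Du,\zeta\ra$, where $\zeta=\omega$ or $\zeta=\pi_{e_i}\omega/|\pi_{e_i}\omega|^2$. In both cases $|\zeta|\le1/\kappa$. The corresponding marked points are the preimages of $(\lambda,\ell)$ under the map
$$x\mapsto\big(\la Du,\zeta\ra,\ u-\la Du,\zeta\ra\la\omega,x\ra\big),$$
which is smooth on the part of the face where $\la Du,\zeta\ra>0$. For this map, $\lambda\le v/\kappa$ and $d\lambda\wedge d\ell=d\lambda\wedge\la Du-\lambda\omega,dx\ra$. Thus its Jacobian is at most $2\kappa^{-2}v|D^2u|$ in absolute value, and $k(\lambda)\le\kappa^{4-2p}k(v)$ by \eqref{eq:doubling}. The area formula on the face and integration in $\omega$ now give \eqref{eq:markedbound}.

\emph{Step 3: generic levels.} For almost every $(\xi,\ell)$ with $0<|\xi|\le L$, the following hold.
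\begin{itemize}
\item[(1)] $(\xi,\ell)$ is a regular value of $\Phi|_O$ and is not in $\Phi(O\cap\partial\cube)$.
\item[(2)] $\ell$ is a regular value of $z$ and of its restrictions to the planes and lines that contain the faces and edges of $\cube$. Moreover, $z\ne\ell$ at the vertices.
\item[(3)] $\mathfrak m(\xi,\ell)<\infty$.
\end{itemize}
Indeed, (1) follows from Sard's theorem and the smoothness of $\Phi|_O$, and (3) follows from \eqref{eq:markedbound}. As for (2), almost every $\xi\in e^\perp$ has three nonzero coordinates. At a critical point of $z$ or of one of the restrictions, $u_{x_i}=\xi_i\neq0$ for some $i$. All these points thus lie in the open set where $u$ is smooth, and Sard's theorem applies again.

Fix such a pair $(\xi,\ell)$. By (2), $\{z=\ell\}\cap\overline\cube$ is a compact $C^1$ surface, oriented by $Dz$. Its boundary $\{z=\ell\}\cap\partial\cube$ is piecewise $C^1$, with corners on the edges. Consider the continuous tangent field
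$$Y:=e\times Dz.$$
Its zeros on the surface are exactly the points where $\Phi=(\xi,\ell)$. By (1), they are finite in number and lie in $\cube$. Near a zero $u$ is smooth, and the tangent plane at the zero is $e^\perp$. The linearization of $Y$ on this plane is $\sH_e$ followed by a rotation, so the index is $\sgn\det\sH_e$. Hence $\iota(\xi,\ell)$ is the sum of the indices of $Y$.

\emph{Step 4: components with boundary.} Let $\Sigma$ be a component with $\partial\Sigma\ne\emptyset$, and let $\mathfrak m_\Sigma$ be the number of its marked points. Every boundary curve contains a marked point. Indeed, a curve that meets no edge is a closed $C^1$ curve in a face, and its normal $\pi_{e_i}Dz$ in that face is somewhere orthogonal to $\pi_{e_i}\omega$. Thus the marked points divide $\partial\Sigma$ into $\mathfrak m_\Sigma\ge1$ open arcs.

Consider one such arc, lying in a face orthogonal to $e_i$. Its tangent direction is $\pm e_i\times Dz$ with a fixed sign. Along the arc, $Dz$ stays in one component $\mathcal W$ of
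$$\{q\in\R^3:\la q,\omega\ra\ne0,\ \la q,\pi_{e_i}\omega\ra\ne0\}.$$
The set $\mathcal W$ is convex and disjoint from the lines $\R e$ and $\R e_i$. Hence the angle from $e_i\times q$ to $e\times q$, in the plane $q^\perp$ oriented by $q$, has a continuous branch $\vartheta\colon\mathcal W\to\R$.

We have $\vartheta(q)\in\pi\mathbb Z$ exactly when $q\in\mathcal W\cap\operatorname{span}\{e,e_i\}$. This set is convex, so $\vartheta$ is constant on it. The interval $\vartheta(\mathcal W)$ therefore contains at most one point of $\pi\mathbb Z$, and its length is at most $2\pi$.

In \eqref{eq:PH}, each arc thus contributes at most $2\pi$ to $\Theta$, and each corner at most $\pi$. The sum of the indices on $\Sigma$ is consequently at most $1+\frac32\mathfrak m_\Sigma\le3\mathfrak m_\Sigma$.

\emph{Step 5: conclusion.} On a component without boundary, the sum of the indices is at most $2$. Since $k(\lambda)\le\lambda^{2\sigma}$, Lemma \ref{lem:closed} and Step 4 give
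$$
k(\lambda)\,\iota(\xi,\ell)\le CK^2\int_{\{z=\ell\}\cap\cube\cap\{3v>\lambda\}}|Dz|^{-2}\,dS+3k(\lambda)\,\mathfrak m(\xi,\ell).
$$
By the coarea formula, the integral in $\ell$ of the surface integral is at most $\int_{\cube\cap\{3v>\lambda\}}|Du-\lambda\omega|^{-1}dx$. Integrating in $\lambda$ and $\omega$, and using \eqref{eq:area} and \eqref{eq:markedbound}, we obtain the lemma.
\end{proof}

\subsection{Averaging over the directions}
Let $de$ be the uniform probability measure on $\Sp$. For $v>0$, define
$$
\bar k(v):=\int_0^1k(\tau v)\,d\tau,\qquad f(v):=\frac12\int_0^1k(\tau v)(1-\tau^2)\,d\tau.
$$
The substitution $\lambda=\tau v$ shows that these functions are $C^1$ and that
\begin{equation}\label{eq:derivs}
v\bar k'=k-\bar k,\qquad 2f+vf'=\frac12\int_0^1k(\tau v)(1+\tau^2)\,d\tau.
\end{equation}
Together with \eqref{eq:doubling}, this gives
\begin{equation}\label{eq:sizes}
\bar k\le k\le(2p-3)\bar k,\qquad f+v|f'|+v|\bar k'|\le Ck.
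\end{equation}

\begin{lemma}\label{lem:average}
In the set $\{Du\ne0\}$ we have
\begin{equation}\label{eq:average}
\frac12\bar k(v)\,\sE=\int_{\Sp}J_e\,de+\diverg\big(f(v)X\big).
\end{equation}
Moreover, for every measurable $\mathcal B\subset\Sp$ with $de$-measure $|\mathcal B|$,
\begin{equation}\label{eq:small}
\int_{\mathcal B}|J_e|\,de\le C|\mathcal B|^{1/3}k(v)|D^2u|^2,\qquad\text{and}\qquad\int_{\Sp}\Lambda_e\,de\le6\pi.
\end{equation}
\end{lemma}

\begin{proof}
We have $\det\sH_e=\la(\cof D^2u)e,e\ra$. The matrix $\cof D^2u$ has the entry $\det\sH$ in the direction $\nu$, and its trace on $\nu^\perp$ is $\sT\sN-|\sW|^2=-\sE$. Let $\tau:=|\pi_e\nu|$ be the sine of the angle between $e$ and $\nu$. The average of $\det\sH_e$ over the rotations of $e$ about $\nu$ is then $(1-\tau^2)\det\sH-\frac12\tau^2\sE$. Furthermore,
$$J_e=k(\tau v)\frac{\sqrt{1-\tau^2}}{\tau}\det\sH_e,$$
and under $de$ the variable $\tau$ has the density $\tau/\sqrt{1-\tau^2}$ on $(0,1)$. Thus
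$$
\int_{\Sp}J_e\,de=2f\det\sH-\frac{\sE}{2}\int_0^1k(\tau v)\tau^2\,d\tau.
$$
Since $\sH$ is a $2\times2$ matrix, $|\sH|^2-\sT^2=-2\det\sH$. Lemma \ref{lem:div1} with $\epsilon=0$ and \eqref{eq:derivs} give
$$
\diverg(fX)=-2f\det\sH+\frac{\sE}{2}\int_0^1k(\tau v)(1+\tau^2)\,d\tau.
$$
The sum of the last two formulas is \eqref{eq:average}.

The first bound in \eqref{eq:small} follows from H\"older's inequality, because $|J_e|\le\tau^{-1}k(v)|D^2u|^2$ and $\tau^{-1}\in L^{3/2}(de)$. For the second, note that averaging $d\omega$ over $e$ gives $2\pi$ times the uniform probability measure on $\Sp$. By Newton's theorem, the mean of $|Du-\lambda\omega|^{-1}$ over $\omega\in\Sp$ is $1/\max\{v,\lambda\}\le1/v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:elliptic}]
Let $\phi(x):=\varphi(\max_i|x_i|)$, where $\varphi=1$ on $[0,1]$, $\varphi=0$ on $[\frac{11}{10},\infty)$, and $\varphi$ is affine in between. Put
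$$
\mathcal I:=\int\phi^2k(v)|D^2u|^2dx<\infty,\qquad
\mathcal R:=\int|D(\phi^2)|\,v\,k(v)|D^2u|\,dx.
$$
By the Cauchy--Schwarz inequality, $\mathcal R\le CL^{1+\sigma}\mathcal I^{1/2}$.

We first observe that, for $h=f$ and for $h=\bar k$,
\begin{equation}\label{eq:parts}
\Big|\int_{\{v>0\}}\phi^2\diverg\big(h(v)X\big)\,dx\Big|\le C\mathcal R.
\end{equation}
To see this, take a smooth $\chi_0\colon\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. The field $\chi_0(v/\delta)h(v)X$ is $C^1$ in $B_2$, so the estimate holds for it by integration by parts. By Lemma \ref{lem:div1} and \eqref{eq:sizes}, its divergence is bounded by $Ck(v)|D^2u|^2$ uniformly in $\delta$. Dominated convergence as $\delta\to0$ gives \eqref{eq:parts}.

Next we bound the Hessian in terms of $\sE$. Let $F:=\plN u=\sT+(p-1)\sN$ in $\{v>0\}$. Since $p\ge2$,
$$
\sE+F^2=|\sW|^2+(p-1)\sN^2-F\sN+F^2\ge c\big(|\sW|^2+\sN^2+\sT^2\big).
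$$
By \eqref{eq:split}, Lemma \ref{lem:div1}, \eqref{eq:derivs} and \eqref{eq:sizes},
\begin{align*}
\bar k|D^2u|^2&=\diverg(\bar kX)+\bar k\,(\sT^2+2|\sW|^2+\sN^2)-(\bar k+k)\sE\\
&\le\diverg(\bar kX)+C\bar k\,(\sE+F^2).
\end{align*}
Also $\bar kF^2\le v^{2\sigma}F^2\le K^2$. Using \eqref{eq:parts} and \eqref{eq:sizes}, we find $C_0>0$ such that
\begin{equation}\label{eq:I}
\mathcal I\le C_0\int\phi^2\bar k(v)\,\sE\,dx+C\mathcal R+CK^2.
\end{equation}

It remains to bound this integral from above. Let $\mathcal B$ be the set of $e\in\Sp$ with $\min_i|\la e,e_i\ra|<\kappa$, so that $|\mathcal B|\le3\kappa$. By \eqref{eq:small},
$$\int_{\mathcal B}\int\phi^2|J_e|\,dx\,de\le C\kappa^{1/3}\mathcal I,$$
and $J_e\in L^1(B_2)$ for almost every $e\in\Sp$. For such $e\notin\mathcal B$, integrate the estimate of Lemma \ref{lem:count} against the probability measure $-(\varphi^2)'(\rho)\,d\rho$. This gives
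$$\int\phi^2J_e\,dx\le CK^2\int\phi^2\Lambda_e\,dx+C_\kappa\mathcal R+CL^{2+2\sigma}.$$
We integrate over $e\notin\mathcal B$ and use \eqref{eq:average}, \eqref{eq:small} and \eqref{eq:parts} to obtain
$$
\int\phi^2\bar k(v)\,\sE\,dx\le C\kappa^{1/3}\mathcal I+C_\kappa\mathcal R+C\big(K^2+L^{2+2\sigma}\big).
$$

Insert this into \eqref{eq:I}, and fix $\kappa=\kappa(p,\sigma)$ so small that the first term is absorbed. Young's inequality for $\mathcal R$ then gives $\mathcal I\le C(K^2+L^{2+2\sigma})$. Letting $j\to\infty$, we get by monotone convergence
$$\int_{B_1\cap\{v>0\}}v^{2\sigma}|D^2u|^2dx\le C\big(K^2+L^{2+2\sigma}\big).$$
Finally, the smooth fields $\chi_0(v/\delta)v^\sigma Du$ converge uniformly to $|Du|^\sigma Du$ as $\delta\to0$, and their derivatives are bounded by $Cv^\sigma|D^2u|$. The proposition follows by weak compactness.
\end{proof}

\subsection{Returning to the parabolic equation}

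\begin{proof}[Proof of Theorem \ref{thm:3d}]
If $p<2+\gamma$, then $\beta=2\gamma$ satisfies \eqref{eq:beta}, and Theorem \ref{thm:full} gives the claim.

Let $p\ge2+\gamma$ and $Q_{2r}\Subset\Omega_T$. Now $\beta=2p-4$ satisfies \eqref{eq:beta}. By Theorem \ref{thm:full}, $|Du|^{p-2}Du(\cdot,t)\in W^{1,2}(B_{2r})$ for almost every $t\in(t_0-4r^2,t_0]$. In the set $\{Du\ne0\}$ the solution is smooth, and
$$|Du|^\gamma|\plN u|=|u_t|\le\|u_t\|_{L^\infty(Q_{2r})}\qquad\text{in }Q_{2r}\cap\{Du\neq0\}.$$
This norm is finite by Theorem \ref{thm:LY}. We apply Proposition \ref{prop:elliptic} with $\sigma=\gamma$ and arbitrary $K>\|u_t\|_{L^\infty(Q_{2r})}$ and $L>\|Du\|_{L^\infty(Q_{2r})}$. This gives the stated estimate for almost every $t$. By the continuity of $Du$ and weak compactness, it holds for every $t$. Integration in time gives $D(|Du|^\gamma Du)\in L^2(Q_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hessian}]
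For $s=2-p$, condition \eqref{eq:range} says that $\gamma<1$ and $(n-2)(p-1)<2(n-1)$. Hence Theorem \ref{thm:full} gives cases (i) and (ii), together with the estimate. Case (iii) is Theorem \ref{thm:3d} with $\gamma=0$.
\end{proof}

\begin{remark}
Let $n=3$ and $-1<\gamma<0$, and assume that the solution $u$ is locally Lipschitz continuous in time. Then $D^2u\in L^2_\loc$ for all $1<p<\infty$. For $p<5$ this is Theorem \ref{thm:hessian}(ii). For $p\ge5$ the proof of Theorem \ref{thm:3d} applies with $\sigma=0$, because $\plN u=|Du|^{-\gamma}u_t$ is locally bounded. We do not know whether the assumption can be removed. Our methods also leave $D^2u\in L^2_\loc$ undecided when $n=3$, $p\ge5$ and $0<\gamma<1$, and when $n\ge4$, $p\ge3+\frac2{n-2}$ and $|\gamma|<1$.
\end{remark}

%--------------------------------------------------------------------
\appendix
\section{Positive definiteness of the coefficient matrix}
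%--------------------------------------------------------------------
\begin{proof}[Proof of Lemma \ref{lem:matrix}]
(a) The matrix is affine in $w$, so $I(a)$ is open and convex. Put $P:=p-1$ and $G:=1+a-\gamma$. Since $a>\beta_*$, we have $G>0$ and $2+a>\mu P$. Also $2+a=G+1+\gamma>\mu G$. Thus
\begin{equation}\label{eq:app}
2+a>\mu\max\{P,G\}.
\end{equation}
By Sylvester's criterion, $w\in I(a)$ if and only if $w>\mu$ and $Z_-(w)<2+a<Z_+(w)$, where
$$
Z_\pm(w):=w(P+G)\pm2\sqrt{w(w-\mu)PG}=\mu P+\big(\sqrt{(w-\mu)P}\pm\sqrt{wG}\big)^2.
$$
Since $Z_-<Z_+$, the open sets $\{Z_-<2+a\}$ and $\{Z_+>2+a\}$ cover the interval $(\mu,\infty)$. By connectedness they intersect, provided that both are nonempty.

The second set contains all large $w$. By \eqref{eq:app}, the first is nonempty if $\inf Z_-\le\mu\max\{P,G\}$. If $\mu=0$, this follows by letting $w\to0$. If $\mu>0$ and $P=G$, it follows by letting $w\to\infty$. In the remaining case, $w=\mu\max\{P,G\}/|P-G|$ is larger than $\mu$ and gives $Z_-(w)=\mu\max\{P,G\}$.

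(b) For $w=1$ and $b=a$, the upper left entry is $\frac1{n-1}$ and
$$
\det M(\theta,a,a,1)=\frac{P_\theta\big(1+(a-\gamma)\theta\big)}{n-1}-\frac{\theta^2(p-2-\gamma)^2}{4}.
$$
Let $P_*:=\min\{1,p-1\}\le P_\theta$. If $4P_*(a-\gamma)\ge(n-1)(p-2-\gamma)^2$, then the determinant is at least $P_*/(n-1)$ for all $\theta\in[0,1]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} T.~F. Banchoff, Critical points and curvature for embedded polyhedral surfaces, \emph{Amer. Math. Monthly} 77 (1970).

\bibitem{CM} A. Cianchi and V. Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems, \emph{Arch. Ration. Mech. Anal.} 229 (2018).

\bibitem{DPZZ} H. Dong, F. Peng, Y.~R.-Y. Zhang and Y. Zhou, Hessian estimates for equations involving $p$-Laplacian via a fundamental inequality, \emph{Adv. Math.} 370 (2020).

\bibitem{FPS22} Y. Feng, M. Parviainen and S. Sarsa, On the second order regularity of solutions to the parabolic $p$-Laplace equation, arXiv:2110.07943.

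\bibitem{FPS23} Y. Feng, M. Parviainen and S. Sarsa, A systematic approach on the second order regularity of solutions to the general parabolic $p$-Laplace equation, arXiv:2304.00108.

\bibitem{FPS25} Y. Feng, M. Parviainen and S. Sarsa, Second order Sobolev regularity results for the generalized $p$-parabolic equation, arXiv:2404.06161.

\bibitem{Gi} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, Basel, 2006.

\bibitem{HMT} S. Hirsch, P. Miao and L.-F. Tam, Monotone quantities of $p$-harmonic functions and their applications, arXiv:2211.06939.

\bibitem{HL} F.~A. H{\o}eg and P. Lindqvist, Regularity of solutions of the parabolic normalized $p$-Laplace equation, \emph{Adv. Nonlinear Anal.} 9 (2020).

\bibitem{IJS} C. Imbert, T. Jin and L. Silvestre, H\"older gradient estimates for a class of singular or degenerate parabolic equations, \emph{Adv. Nonlinear Anal.} 8 (2019).

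\bibitem{Kim} S. Kim, An effective improvement of weighted second-order regularity for scalar $p$-Laplace equations, arXiv:2611.38914.

\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun and K. Zhang, Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity, arXiv:2503.04384.

\bibitem{LY} S.-C. Lee and H. Yun, Time derivative estimates for normalized parabolic $p$-Laplace equations, arXiv:2609.15501.

\bibitem{MW} J.~J. Manfredi and A. Weitsman, On the Fatou theorem for $p$-harmonic functions, \emph{Comm. Partial Differential Equations} 13 (1988).

\bibitem{OS} M. Ohnuma and K. Sato, Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation, \emph{Comm. Partial Differential Equations} 22 (1997).

\bibitem{Sa} S. Sarsa, Note on an elementary inequality and its application to the regularity of $p$-harmonic functions, \emph{Ann. Fenn. Math.} 47 (2022).

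\bibitem{St} D. Stern, Scalar curvature and harmonic maps to $S^1$, \emph{J. Differential Geom.} 122 (2022).

\bibitem{Ta} G. Talenti, Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces, \emph{Ann. Mat. Pura Appl.} 120 (1979).

\end{thebibliography}

\end{document}
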